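# A short proof that the gradient of the single layer potential is comparable to the Riesz transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Molero, Mourgoglou, Puliatti and Tolsa proved that, for elliptic operators whose coefficients have double Dini mean oscillation, the gradient of the single layer potential and the Riesz transform have comparable norms on $L^2(\mu)$, up to additive constants. We give a short proof. It replaces their kernel estimates and three-step perturbation by one convolution inequality and a geometric series. The proof also covers all Dini continuous coefficients and removes the additive constants.

## 1. Introduction

Let $n\ge2$ and $d=n+1$. Let $A$ be a measurable real $d\times d$ matrix function on $\mathbb R^d$, not necessarily symmetric, with
$$A(x)\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2,\qquad |A(x)\xi|\le\Lambda|\xi|.$$
Let $\Gamma$ be the fundamental solution of $L_A=-\operatorname{div}A\nabla$, and put
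$$k(x,y)=\nabla_x\Gamma(x,y),\qquad R(z)=\frac z{|z|^{d}},\qquad \theta(\mu)=\sup_{x,\,t>0}\frac{\mu(B(x,t))}{t^n}.$$
Throughout, $\mu$ is a compactly supported positive measure with $\theta(\mu)<\infty$, and $D=\operatorname{diam}\operatorname{supp}\mu$. We write $\|T_\mu\|\in[0,\infty]$ for the supremum over $t>0$ of the $L^2(\mu)$ norms of the operators
$$f\mapsto\int_{|x-y|>t}k(x,y)f(y)\,d\mu(y).$$
The norm $\|\mathcal R_\mu\|$ is defined in the same way from $R(x-y)$. Finally, let $\bar A_{x,t}$ be the mean of $A$ on $B(x,t)$, and
$$\omega_A(t)=\sup_x\frac1{|B(x,t)|}\int_{B(x,t)}|A-\bar A_{x,t}|.$$

### The known result

**Theorem A** (Molero–Mourgoglou–Puliatti–Tolsa [MMPT, Theorem 1.1]). *Suppose that*
$$\int_0^1\omega_A(t)\log\frac1t\,\frac{dt}t<\infty\tag{1}$$
*and $\int_1^\infty\omega_A(t)t^{-n}dt<\infty$. Let $\theta(\mu)\le c_0$.*

*(i) The quantities $1+\|T_\mu\|$ and $1+\|\mathcal R_\mu\|$ are comparable, with constants depending on $n,\Lambda,\omega_A,c_0,D$.*

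*(ii) There is $C'=C'(n,\Lambda,c_0)$ such that, for every $\epsilon>0$, if $D$ is small enough then*
$$\|\mathcal R_\mu\|\le\epsilon+C'\|T_\mu\|,\qquad \|T_\mu\|\le\epsilon+C'\|\mathcal R_\mu\|.$$

The dependence on $\omega_A$ is left implicit in the statement in [MMPT]. It is present in their proof and cannot be dropped (see Section 7).

Theorem A transfers rectifiability theorems from $\mathcal R_\mu$ to $T_\mu$. Such results had been obtained for Hölder coefficients in [CMT, PPT]. To my knowledge, [MMPT] contains the only proof of Theorem A, and the sequel [MMP] follows the same perturbation scheme.

### What is new

We prove the following statement, which implies Theorem A (Section 6).

**Theorem B.** *Suppose that $|A(x)-A(y)|\le\rho(|x-y|)$, where $\rho$ is nondecreasing and $\int_0^1\rho(t)\,dt/t<\infty$. Then there are $C=C(n,\Lambda)$ and $D_0=D_0(n,\Lambda,\rho)>0$ such that, for every $\mu$,*
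$$C^{-1}(1+D/D_0)^{-d}\,\|\mathcal R_\mu\|\le\|T_\mu\|\le C(1+D/D_0)^{d}\,\|\mathcal R_\mu\|.$$

The main contribution is the proof. If $L_Au=\sigma$, we freeze the coefficients at the point where $\nabla u$ is evaluated. Up to a lower order term, the error is at most $w*|\nabla u|$, where $w$ is a radially decreasing function with small integral. Iterating bounds the error by a small multiple of an average of constant coefficient potentials over balls. Those averages are in turn controlled by truncated singular integrals.

The following parts of [MMPT] are no longer needed:

- the quantitative Dong–Kim estimates, and the Calderón–Zygmund regularity and mixed derivative bounds for $\Gamma$;
- the representation formula for a difference of fundamental solutions, and the pointwise frozen coefficient estimate derived from it;
- the three-step perturbation and its spherical harmonics expansion;
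- the change of variables in the variable coefficient equation, and the approximation theory for $T_\mu$ under mollification of $\mu$;
- the weak type $(1,1)$ theory of maximal singular integrals for non-doubling measures.

We keep from [MMPT] the plan of comparing with a constant matrix on small sets and absorbing the error. We also keep their idea of mollifying the measure to justify the absorption, but we need it only for convolution kernels. Freezing and iterating is Levi's classical parametrix method [Le]. Sobolev embedding in a parameter is a standard device for variable kernels.

### Results we quote

No result of [MMPT] is used. Besides textbook analysis, we use the following three facts. The first two serve to define $k$.

**(F1)** [HK, Theorem 3.1] The function $\Gamma$ is continuous off the diagonal. For each $y$, the function $\Gamma(\cdot,y)$ lies in $W^{1,1}_{\rm loc}(\mathbb R^d)\cap W^{1,2}_{\rm loc}(\mathbb R^d\setminus\{y\})$ and solves $L_A\Gamma(\cdot,y)=\delta_y$. With $C=C(n,\Lambda)$,
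$$|\Gamma(x,y)|\le C|x-y|^{1-n},\qquad |\{x:|k(x,y)|>s\}|\le Cs^{-d/n}.$$
Integrating the second bound over $s>r^{-n}$ shows that
$$\int_B|k(x,y)|\,dx\le Cr\quad\text{for every $y$ and every ball $B$ of radius $r$.}\tag{2}$$

**(F2)** [Li, Main Theorem] If $A$ is Dini continuous, then $W^{1,2}_{\rm loc}$ solutions of $L_Au=0$ are $C^1$.

By the closed graph theorem, locally uniform convergence of solutions then implies that of their gradients. So $k$ is continuous off the diagonal. This is our only use of (F2).

**(F3)** (Dąbrowski–Tolsa [DT, Corollary 1.4]) Let $K$ be odd, with $|\nabla^jK(z)|\le C_K|z|^{-n-j}$ for $j=0,1,2$. Let $\mu$ be a Radon measure without atoms. Then the truncated operators with kernel $K(x-y)$ have norm at most $C(n,C_K)\|\mathcal R_\mu\|$ on $L^2(\mu)$.

Fact (F3) is deep, and we do not reprove it. It is an external input of [MMPT] as well, and it concerns only convolution kernels. Some such input is unavoidable: for constant $A$, Theorem A says that boundedness of $\mathcal R_\mu$ is invariant under linear changes of variables, which was unknown before [DT]. Everything that compares variable coefficients with constant ones is proved below.

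## 2. Notation

In Sections 2–5, $A$ is as in Theorem B. Constants in $C$, $\lesssim$ and $\approx$ depend only on $n$ and $\Lambda$.

**Norms.** Let $h(x,y)$ be a kernel with values in a Hilbert space. We denote by $\|h\|_\mu$ the norm of its integral operator from $L^2(\mu)$ to vector-valued $L^2(\mu)$. A function $K(z)$ is identified with the kernel $K(x-y)$. Put
$$h_{>t}=h\,\mathbf 1_{|x-y|>t},\qquad [h]_{\mu,\delta}=\sup_{t\ge\delta}\|h_{>t}\|_\mu,\qquad [h]_\mu=\sup_{t>0}\|h_{>t}\|_\mu .$$
Thus $\|T_\mu\|=[k]_\mu$ and $\|\mathcal R_\mu\|=[R]_\mu$.

Pulling a kernel back by a measure preserving map $\Phi$ does not change its norm. Indeed, the operator $T$ becomes $JTJ^*$, where $Jf=f\circ\Phi$ is an isometry.

**Constant coefficient kernels.** Let $U$ be the set of real $d\times d$ matrices $M$ with $|M\xi|<2\Lambda$ and $M\xi\cdot\xi>(2\Lambda)^{-1}$ for all unit vectors $\xi$. It is bounded, open and convex, and it contains $I$ and every $A(x)$. For $M\in U$ put $S=\big(\tfrac12(M+M^T)\big)^{-1/2}$. The fundamental solution of $L_M$ and its gradient are
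$$\Theta^M(z)=\frac{c_n\det S}{n-1}\,|Sz|^{1-n},\qquad K^M(z)=-c_n(\det S)\,S\,R(Sz),\tag{3}$$
where $c_n=|\mathbb S^n|^{-1}$.

We collect these kernels into one. Let $H$ be the Sobolev space $W^{m,2}(U;\mathbb R^d)$ with $m=d^2$, and let $\mathbf K(z)\in H$ be the function $M\mapsto K^M(z)$. The kernel $\mathbf K$ is odd, smooth off the origin and homogeneous of degree $-n$. By Sobolev embedding, every $g\in H$ satisfies
$$|g(M)|\lesssim|g|_H,\qquad |g(M)-g(M')|\lesssim|M-M'|\,|g|_H.\tag{4}$$
We apply this to $g=\mathbf K*\sigma(x)$, for which $g(M)=K^M*\sigma(x)$. From now on we omit the subscript $H$.

**Shifting a kernel.** For $t>0$ put
$$\lambda_t=\frac{\mathbf 1_{B(0,t)}}{|B(0,t)|},\qquad p_t(z)=\frac t{(t+|z|)^{d}},\qquad q_t(z)=\frac{\mathbf 1_{|z|\le t}}{|z|^n}.$$
Summation over dyadic annuli and Schur's test give
$$\|p_t\|_\mu\lesssim\theta(\mu).\tag{5}$$

Let $K$ be $K^M$ or $\mathbf K$. If $s\ge0$, $|v|\le t$ and $\tau=\max(s,t)$, then
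$$|K_{>s}(z+v)-K_{>\tau}(z)|\lesssim p_\tau(z)+q_t(z+v).\tag{6}$$
For $|z|>2\tau$ neither truncation is active, and (6) is the mean value theorem. For $|z|\le2\tau$ we have $p_\tau(z)\approx\tau^{-n}$, and both terms on the left are $O(\tau^{-n})$ unless $s<|z+v|\le\tau$. In that case $\tau=t$, and the first term is $O(q_t(z+v))$.

Take $s=0$ in (6) and average over $v\in B(0,t)$. Since $\lambda_t*q_t\lesssim t^{-n}\mathbf 1_{B(0,2t)}\lesssim p_t$, every finite signed measure $\sigma$ satisfies
$$\lambda_t*|\mathbf K*\sigma|\le|\mathbf K_{>t}*\sigma|+C\,p_t*|\sigma|\quad\text{everywhere.}\tag{7}$$

## 3. Constant coefficients

**Lemma 1.** *For every $\mu$, every $M\in U$ and every $\delta>0$:*

*(a) $\theta(\mu)\lesssim[K^M]_\mu$;*

*(b) $[\mathbf K]_\mu\approx[K^M]_\mu\approx[R]_\mu$;*

*(c) $[\mathbf K]_{\mu,\delta}\lesssim[K^M]_{\mu,\delta}+\theta(\mu)$.*

*Proof.* (a) This is well known (compare [Da, p. 56]), and here is a direct argument. By (3), $-z\cdot K^M(z)\gtrsim|z|^{1-n}$. Let $B=B(x_0,r)$. Since $K^M$ is odd,
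$$\begin{aligned}
r^{1-n}(\mu\times\mu)\{(x,y)\in B\times B:|x-y|>t\}
&\lesssim-\int_B\int_B(x-y)\cdot K^M_{>t}(x-y)\,d\mu(y)\,d\mu(x)\\
&=-2\int_B(x-x_0)\cdot K^M_{>t}*(\mathbf 1_B\mu)(x)\,d\mu(x)\\
&\le2r\,[K^M]_\mu\,\mu(B).
\end{aligned}$$
As $\mu$ has no atoms, the left side tends to $r^{1-n}\mu(B)^2$ when $t\to0$. This gives (a).

(b) By (4), $[K^M]_\mu\lesssim[\mathbf K]_\mu$. The kernels $\partial_M^\alpha K^M$ with $|\alpha|\le m$ satisfy the hypotheses of (F3) uniformly in $M\in U$. By Fubini's theorem,
$$\|\mathbf K_{>t}*(f\mu)\|_{L^2(\mu)}^2=\sum_{|\alpha|\le m}\int_U\|(\partial^\alpha_MK^M)_{>t}*(f\mu)\|^2_{L^2(\mu)}\,dM\lesssim[R]_\mu^2\,\|f\|^2_{L^2(\mu)} .$$
So $[\mathbf K]_\mu\lesssim[R]_\mu$.

To close the cycle, apply (F3) to the kernel $R\circ S^{-1}$ and the image of $\mu$ under $S$. Pulling back by $S$ gives
$$\sup_t\|R(z)\mathbf 1_{|Sz|>t}\|_\mu\lesssim\sup_t\|R(Sz)\mathbf 1_{|Sz|>t}\|_\mu .$$
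Replacing $\mathbf 1_{|Sz|>t}$ by $\mathbf 1_{|z|>t}$ changes each kernel only where $|z|\approx t$, and hence by $O(p_t)$. By (5), (3) and (a),
$$[R]_\mu\lesssim[K^M]_\mu+\theta(\mu)\lesssim[K^M]_\mu.$$

(c) Let $\lambda$ be the probability measure with density $\lambda_{\delta/2}$, and let $\nu=\mu*\lambda$. Then $\nu$ has compact support and $\theta(\nu)\le\theta(\mu)$. Its density is at most $C\theta(\mu)/\delta$, and $\int q_\delta\approx\delta$. So Schur's test gives $\|q_\delta\|_\nu\lesssim\theta(\mu)$.

The measures $\nu$ and $\mu$ are the images of $\mu\times\lambda$ under $(x,a)\mapsto x+a$ and $(x,a)\mapsto x$. Let $K$ be $K^M$ or $\mathbf K$, let $s>0$, and put $\tau=\max(s,\delta)$. For $a,b\in B(0,\delta/2)$, (6) gives
$$\big|K_{>s}\big((x+a)-(y+b)\big)-K_{>\tau}(x-y)\big|\lesssim p_\tau(x-y)+q_\delta\big((x+a)-(y+b)\big).$$
Each of these four kernels is a pull-back to $\mu\times\lambda$. Taking operator norms on $L^2(\mu\times\lambda)$, we get
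$$\big|\,\|K_{>s}\|_\nu-\|K_{>\tau}\|_\mu\big|\lesssim\|p_\tau\|_\mu+\|q_\delta\|_\nu\lesssim\theta(\mu).$$
As $s$ runs over $(0,\infty)$, $\tau$ runs over $[\delta,\infty)$. Hence $|[K]_\nu-[K]_{\mu,\delta}|\lesssim\theta(\mu)$ for both kernels. Now (c) follows from (b) applied to $\nu$. ∎

## 4. The pointwise estimate

The next lemma is the only place where the variable coefficient equation is used.

**Lemma 2.** *Let $0<\eta<1/2$. There are $r=r(n,\Lambda,\rho,\eta)>0$ and a positive measure $\pi$ on $(0,\infty)$ of mass at most $2\eta$ with the following property. For every compactly supported finite signed measure $\sigma$, of total variation $\|\sigma\|$, and every $x\notin\operatorname{supp}\sigma$,*
$$\Big|\int k(x,y)\,d\sigma(y)-K^{A(x)}*\sigma(x)\Big|\lesssim\int\Big(|\mathbf K_{>t}*\sigma(x)|+p_t*|\sigma|(x)\Big)d\pi(t)+r^{-n}\|\sigma\|.$$

*Proof.* Put $u=\int\Gamma(\cdot,y)\,d\sigma(y)$ and $F=\int k(\cdot,y)\,d\sigma(y)$. By (F1) and Fubini's theorem, $\nabla u=F$ and $-\operatorname{div}AF=\sigma$ as distributions. By (2), for every $r>0$,
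$$\int_B|F|\lesssim r\|\sigma\|\quad\text{for all balls $B$ of radius $r$.}\tag{8}$$
By (F2), $F$ is continuous off $\operatorname{supp}\sigma$.

*Step 1: freezing.* Fix $\chi\in C_c^\infty(B(0,\frac12))$ equal to $1$ near $0$. For $M\in U$ let $E=\chi(\cdot/r)\,\Theta^M$. Then $L_ME=\delta_0+b$, where $b$ is supported in $B(0,r/2)$, and
$$|b|\lesssim r^{-d},\qquad|\nabla E-K^M|\lesssim r^{-n}.\tag{9}$$
Let $\phi^\varepsilon$ be a standard mollifier supported in $B(0,\varepsilon)$, with $\varepsilon<r/2$. Then $E^\varepsilon=E*\phi^\varepsilon$ belongs to $C_c^\infty(B(0,r))$, and
$$|\nabla^jE^\varepsilon(z)|\lesssim|z|^{1-n-j}\qquad(j=1,2).\tag{10}$$
To see (10), put the derivatives on $E$ if $|z|\ge2\varepsilon$, and on $\phi^\varepsilon$ otherwise.

We have $L_Mu=\sigma+\operatorname{div}((A-M)F)$. Convolving with $E^\varepsilon$ and taking the gradient gives an identity between smooth functions:
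$$\phi^\varepsilon*F-\nabla E^\varepsilon*\sigma=\nabla^2E^\varepsilon*\big((A-M)F\big)-(b*\phi^\varepsilon)*F .$$
It holds at every point and for every $M\in U$. We may therefore evaluate it at $x$ with $M=A(x)$. By (8)–(10),
$$|\phi^\varepsilon*F(x)-\nabla E^\varepsilon*\sigma(x)|\lesssim\int_{|z|<r}\frac{\rho(|z|)}{|z|^d}\,|F(x-z)|\,dz+r^{-n}\|\sigma\|.$$

Suppose that $x$ is a Lebesgue point of $F$ and that $\int|x-y|^{-n}d|\sigma|(y)<\infty$. This holds for almost every $x$, and for every $x\notin\operatorname{supp}\sigma$. Let $\varepsilon\to0$, using (10) for dominated convergence, and then use (9). For all such $x$ we obtain
$$|F(x)-K^{A(x)}*\sigma(x)|\le w*|F|(x)+Cr^{-n}\|\sigma\|,\tag{11}$$
where
$$w(z)=C_1\mathbf 1_{|z|<2r}\int_{|z|}^{2r}\frac{\rho(t)}{t^{d+1}}\,dt,\qquad C_1=C_1(n,\Lambda).$$
Here we used that $\rho(s)s^{-d}\lesssim\int_s^{2s}\rho(t)t^{-d-1}dt$. The function $w$ is radially nonincreasing, and $\int w=C\int_0^{2r}\rho(t)\,dt/t$. Fix $r$ so that $\int w\le\eta$.

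*Step 2: iteration.* Let
$$W=w+w*w+w*w*w+\cdots,\qquad\text{so that}\quad\int W\le2\eta .$$
A convolution of nonnegative radially nonincreasing functions is again of this kind. Indeed, this is clear for indicators of centred balls, and the general case follows by superposition. Hence $W=\int\lambda_t\,d\pi(t)$ almost everywhere, for a positive measure $\pi$ of mass $\int W$. This measure does not depend on $\sigma$ or $x$.

By (11) and (4),
$$|F|\le G+w*|F|\quad\text{a.e.},\qquad\text{where } G=C\big(|\mathbf K*\sigma|+r^{-n}\|\sigma\|\big).$$
Iterating $N$ times gives $|F|\le G+W*G+w^{*N}*|F|$ a.e. By (8), the integral of the last term over any ball of radius $r$ is at most $C\eta^Nr\|\sigma\|$, which tends to $0$. So $|F|\le G+W*G$ a.e. Convolving with $w$, we get, at every point,
$$w*|F|\le W*G=\int\lambda_t*G\,d\pi(t).$$
Insert this in (11) and apply (7). ∎

## 5. Proof of Theorem B

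We may assume $\mu\ne0$.

**Small supports.** Let $\eta$ be chosen below, and take $r$ and $\pi$ from Lemma 2. Let $M$ be the value of $A$ at some point of $\operatorname{supp}\mu$.

Given $f\in L^2(\mu)$, $s>0$ and $x\in\operatorname{supp}\mu$, apply Lemma 2 to $\sigma=\mathbf 1_{\{y:|x-y|>s\}}f\mu$. Then use (4) to replace $A(x)$ by $M$. The result is
$$\begin{aligned}
\Big|\int(k-K^M)_{>s}(x,y)f(y)\,d\mu(y)\Big|\lesssim{}&\rho(D)\,|\mathbf K_{>s}*(f\mu)(x)|+r^{-n}\|f\|_{L^1(\mu)}\\
&+\int\Big(|\mathbf K_{>\max(s,t)}*(f\mu)(x)|+p_t*(|f|\mu)(x)\Big)d\pi(t).
\end{aligned}$$
Take $L^2(\mu)$ norms, using Minkowski's inequality, (5) and $\mu(\mathbb R^d)\le\theta(\mu)D^n$. If $s\ge\delta$, every truncation that occurs is at a level at least $\delta$. Therefore, for every $\delta>0$,
$$[k-K^M]_{\mu,\delta}\lesssim\big(\eta+\rho(D)+(D/r)^n\big)\big([\mathbf K]_{\mu,\delta}+\theta(\mu)\big).$$

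As $\delta\to0$, $[K^M]_{\mu,\delta}$ increases to $[K^M]_\mu$. So by Lemma 1(a) and (c), the last factor is at most $C[K^M]_{\mu,\delta}$ for all sufficiently small $\delta$. Also $\rho(0+)=0$, by the Dini condition. Choose $\eta=\eta(n,\Lambda)$ small, which fixes $r$, and then choose $D_0=D_0(n,\Lambda,\rho)\le r$ small. For $D\le D_0$ and all small $\delta$ we get
$$[k-K^M]_{\mu,\delta}\le\tfrac12[K^M]_{\mu,\delta}.$$
The right side is finite, being at most $C\delta^{-n}\mu(\mathbb R^d)$. Thus
$$\tfrac12[K^M]_{\mu,\delta}\le[k]_{\mu,\delta}\le\tfrac32[K^M]_{\mu,\delta}.$$
Letting $\delta\to0$ and using Lemma 1(b), we conclude that
$$[k]_\mu\approx[R]_\mu\qquad\text{whenever }D\le D_0.\tag{12}$$

**General supports.** Lemma 2 with $\sigma=\delta_y$ gives $|k(x,y)|\lesssim|x-y|^{-n}+r^{-n}$.

Tile $\mathbb R^d$ by half-open cubes $Q$ of side $\ell=D_0/(3\sqrt d)$. Keep the $N\lesssim(1+D/D_0)^d$ cubes that meet $\operatorname{supp}\mu$, and put $\mu_Q=\mu|_{3Q}$. Let $h$ be $k$ or $R$. For $x,y\in\operatorname{supp}\mu$, the kernel $h_{>t}(x,y)$ differs from
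$$\sum_Q\mathbf 1_Q(x)\,h_{>t}(x,y)\,\mathbf 1_{3Q}(y)$$
only where $|x-y|\ge\ell$, and there $|h|\lesssim\ell^{-n}$. Hence
$$\max_Q\,[h]_{\mu_Q}\le[h]_\mu\le N\max_Q\,[h]_{\mu_Q}+C\ell^{-n}\mu(\mathbb R^d).$$

Let $X=\max_Q[R]_{\mu_Q}$. By (12), $\max_Q[k]_{\mu_Q}\approx X$. By Lemma 1(a) with $M=I$,
$$\mu(\mathbb R^d)=\sum_Q\mu_Q(Q)\lesssim N\ell^nX.$$
So $X\lesssim[h]_\mu\lesssim NX$ for both $h=k$ and $h=R$. This proves Theorem B. ∎

## 6. Proof of Theorem A

The fundamental solution does not change when $A$ is modified on a Lebesgue null set. Hence neither does $T_\mu$, even if $\mu$ is singular. It therefore suffices to show that (1) gives $A$ a Dini continuous representative. This is classical [Sp] and is also noted in [MMP]. We include the proof.

Let $|x-x'|\le t$ and $t/2\le s\le t$. For every $\tau\in[2t,4t]$, the balls $B(x,t)$ and $B(x',s)$ lie in $B(x,\tau)$ and have volume comparable to it. So $|\bar A_{x,t}-\bar A_{x',s}|\lesssim\omega_A(\tau)$. Averaging in $\tau$ gives
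$$|\bar A_{x,t}-\bar A_{x',s}|\lesssim\int_{2t}^{4t}\omega_A(\tau)\,\frac{d\tau}\tau .$$
Now let $x,x'$ be Lebesgue points of $A$, and let $t=|x-x'|$. Telescoping along the radii $2^{-j}t$ at both points gives
$$|A(x)-A(x')|\le\rho(t):=C\int_0^{4t}\omega_A(\tau)\,\frac{d\tau}\tau .$$
By Fubini's theorem and (1),
$$\int_0^{1/4}\rho(t)\,\frac{dt}t=C\int_0^1\omega_A(\tau)\log\frac1\tau\,\frac{d\tau}\tau<\infty .$$
Thus $A$ extends from its Lebesgue points to a matrix satisfying the hypothesis of Theorem B, with the same $\Lambda$.

Theorem B now gives (i). For $D\le D_0$ it gives (ii), even with $\epsilon=0$ and with $C'=C'(n,\Lambda)$. No constant depends on $c_0$. ∎

## 7. Two remarks on the statements

These remarks are not used in the proofs.

**Theorem B covers more matrices than Theorem A.** Let $a(t)=3^{-j}\sin(2^{2^j}\pi t)$ on $[j,j+1]$ for $j\ge1$, and $a(t)=0$ for $t<1$. Put $A(x)=(2+a(x_1))I$. Its modulus of continuity is at most $C\sum_j3^{-j}\min(1,2^{2^j}t)$, whose Dini integral is at most $C\sum_j(2/3)^j$. On the other hand, $\omega_A(t)\gtrsim3^{-j}$ for $2^{-2^j}\le t\le1/2$. So the integral in (1) is at least $c(4/3)^j$ for every $j$, and it diverges.

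**The constants in Theorem A(i) must depend on $\omega_A$.** Write $x=(x',x'')\in\mathbb R^2\times\mathbb R^{d-2}$. Following Meyers [Me], let $A(x)$ have eigenvalue $1/4$ in the direction $(-x_2,x_1,0)$ and be the identity on the orthogonal complement. Then $L_A(x_1|x'|^{-1/2})=0$.

Multiply this solution by smooth cutoffs in $x'$ and in $x''$, equal to $1$ near $0$, and call the product $u$. Then $f=L_Au$ is bounded and supported in a ball $B$ centred at $0$. The trace of $u$ on $\{x_2=0\}$ is not in $W^{1,2}$ near $0$.

Let $\mu$ be Lebesgue measure on $B$ plus surface measure on $B\cap\{x_2=0\}$, so that $\|\mathcal R_\mu\|<\infty$. For mollifications $A_j$ of $A$, the solutions $u_j=L_{A_j}^{-1}f$ converge to $u$ in energy. Hence $\nabla u_j$ is unbounded in $L^2(\mu)$. So the norms $\|T_\mu\|$ for the smooth matrices $A_j$ are unbounded, although $n$, $\Lambda$ and $\mu$ are fixed.
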